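\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\L}{\Lambda}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Gtwo}{\ifmmode{{\rm G}_2}\else{${\rm G}_2$}\fi}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\js}{\mathsf{j}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\st}{{*}}
\newcommand{\w}{\wedge}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}[1]{\varepsilon_{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Ricci tensor of a $\Gtwo$-structure]
{A variational derivation of the Ricci tensor of a $\Gtwo$-structure}
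\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof, entirely by hand, of Bryant's formulae for
the scalar and Ricci curvatures of an arbitrary \Gtwo-structure in terms of
its torsion forms and their exterior derivatives.

First, the scalar curvature is read off from the Weitzenb\"ock formula for
the defining $3$-form.

Second, the Ricci formula is shown to be the first variation of the scalar
formula. This step uses no covariant derivatives and leaves no constants to
be determined.

Third, the sharp Ricci pinching theorem for closed \Gtwo-structures on compact
manifolds, with its case of equality, is obtained by completing a square.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

In~\cite[(4.28), (4.30)]{Br06}, Bryant expressed the scalar and Ricci
curvatures of a \Gtwo-structure through its four torsion forms. These
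formulae are Theorem~\ref{thm: main} below. His derivation starts from the
structure equations on the frame bundle, uses representation theory to list
the terms that can occur, and fixes the coefficients with the help of
\textsc{Maple}.

The case $\tau_2=0$ had been treated by Friedrich and Ivanov~\cite{FI}, and
Cleyton and Ivanov~\cite{CI08} later extended the formulae to a second
Ricci-type tensor. The simplest derivation known to me is that of
Karigiannis~\cite{Ka}, as streamlined in~\cite{LW,DGK}. It contracts a
Bianchi-type identity and quickly gives the Ricci tensor in terms of the full
torsion tensor~$T$ and its covariant derivative. To reach Bryant's formula
from there, one must still split $\nabla T$ into its components and convert
them, together with the quadratic terms, into exterior derivatives and
products of the torsion forms.

The proof given here avoids that work. Up to a divergence, the scalar
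curvature is a quadratic expression in the exterior derivatives of the
defining $3$-form and $4$-form. The Einstein tensor is, up to sign, the
gradient of the total scalar curvature. An integration by parts therefore
produces the Ricci tensor, already written with exterior derivatives. Five
pointwise identities then put it in Bryant's form.

Several ingredients are not new. Applying the Weitzenb\"ock formula to the
defining form is the method of Bor and Hern\'andez Lamoneda~\cite{BH}, who
obtained the integrated scalar formula (see~\cite{MC} for a comparison of its
versions). Cleyton and Ivanov~\cite{CI07} also use that formula in the closed
case. First variations of quadratic torsion functionals have been computed,
for the study of flows, in~\cite{WW,DGK,GZ}. The closest of these works is
that of Weiss and Witt~\cite{WW}, who note, from Bryant's scalar formula, that
the total scalar curvature is such a functional. Deriving the Einstein tensor
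from a first order Lagrangian is classical in relativity. What I have not
found in the literature is the use of this variation to prove the Ricci
formula.

The proof assumes only the basic linear algebra of~\Gtwo, recalled
in~\S\ref{ssec: group}, and two general formulae of Riemannian geometry,
\eqref{eq: Weitz} and~\eqref{eq: Hilbert}. No result of~\cite{Br06} is used.

\section{Algebra}\label{sec: algebra}

Let $V=\bbR^7$ have its standard metric~$g$, oriented orthonormal
basis~$e_i$, and volume form~$\vol$. Vectors are identified with $1$-forms,
and repeated indices are summed. The monomials $e^{i_1\cdots i_p}$ have unit
length, and $\st\st=1$. For $2$-tensors, $\la A,B\ra=A_{ij}B_{ij}$. A $2$-form
$\beta=\frac12\beta_{ij}e^{ij}$ is also regarded as the skew
tensor~$(\beta_{ij})$, which has square norm~$2|\beta|^2$.

\subsection{The group \Gtwo}\label{ssec: group}
Set
\begin{align*}
\sigma&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
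\psi=\st\sigma&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247},
\end{align*}
and write $\eps{ijk}$ and $\eps{ijkl}$ for the components of these forms. The
following facts are standard~\cite{FG,Br87,Sa}. The stabilizer \Gtwo\
of~$\sigma$ is a compact, connected subgroup of $\mathrm{SO}(7)$ of rank~$2$
that is transitive on orthonormal pairs. It acts irreducibly on the
space~$S^2_0$ of traceless symmetric tensors. There are orthogonal irreducible
decompositions $\L^2=\L^2_7\oplus\L^2_{14}$ and
$\L^3=\bbR\sigma\oplus\L^3_7\oplus\L^3_{27}$, where
\begin{align*}
\L^2_7&=\{v\hk\sigma\}=\{\beta\mid\beta\w\sigma=2\st\beta\},&
\L^2_{14}&=\mathfrak g_2=\{\beta\mid\beta\w\sigma=-\st\beta\},\\
\L^3_7&=\{v\hk\psi\},&
\L^3_{27}&=\{\gamma\mid\gamma\w\sigma=0,\ \gamma\w\psi=0\}.
\end{align*}

By transitivity, it is enough to check the identities
\begin{equation}\label{eq: basic}
\begin{aligned}
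v\hk\sigma&=\st(v\w\psi),&|v\hk\sigma|^2&=3|v|^2,&
\psi\w(v\hk\sigma)&=3\st v,\\
v\hk\psi&=-\st(v\w\sigma),\quad&|v\hk\psi|^2&=4|v|^2,\quad&
\sigma\w\st(v\w\sigma)&=4\st v
\end{aligned}
\end{equation}
for $v=e_1$, and the identity
\begin{equation}\label{eq: contraction}
\eps{ijm}\eps{klm}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\eps{ijkl}
\end{equation}
for $(i,j)=(2,3)$. Note that $\beta\w\psi=0$ for $\beta\in\L^2_{14}$, since
$\beta$ is orthogonal to every $\st(v\w\psi)$.

Bryant's formula involves two maps, $\js:\L^3\to S^2$ and a quadratic
map~$\Qs$ from $\L^3$ to itself. They are defined by
\begin{align*}
\js(\gamma)(v,w)&=\st\bigl((v\hk\sigma)\w(w\hk\sigma)\w\gamma\bigr),\\
\Qs(\gamma,\gamma)&=\st\bigl[\eps{ijkl}\,
 \bigl((e_i\w e_j)\hk\st\gamma\bigr)\w\bigl((e_k\w e_l)\hk\st\gamma\bigr)\bigr].
\end{align*}

\subsection{The action of $2$-tensors on forms}
A $2$-tensor $A$ acts on forms as the derivation
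$A\cdot\mu=A_{ij}\,e^i\w(e_j\hk\mu)$. This is a representation
of~$\mathfrak{gl}(V)$, the adjoint of $A$ is its transpose~$A^t$, and
$A\cdot\vol=(\tr A)\vol$. Applying $A^t$ to $\nu\w\st\mu=\la\nu,\mu\ra\vol$
gives
\begin{equation}\label{eq: star}
\st(A\cdot\mu)=(\tr A)\,\st\mu-A^t\cdot\st\mu .
\end{equation}

\begin{lemma}[Linear identities]\label{lem: linear}
Let $v\in V$ and $\gamma\in\L^3$, and let $h,s$ be symmetric.
\begin{enumerate}
\item[(a)] $\L^2_{14}$ annihilates $\sigma$ and $\psi$, while
$(v\hk\sigma)\cdot\sigma=3\,v\hk\psi$ and
$(v\hk\sigma)\cdot\psi=-3\,v\w\sigma$.
\item[(b)] $\la h\cdot\sigma,s\cdot\sigma\ra=2\la h,s\ra+\tr h\,\tr s$.
Moreover, $g\cdot\sigma=3\sigma$, and $s\mapsto s\cdot\sigma$ is an
isomorphism from $S^2_0$ to $\L^3_{27}$.
\item[(c)] $\la\js(\gamma),h\ra=2\la\gamma,h\cdot\sigma\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $\L^2_{14}=\mathfrak g_2$. For the second,
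take $v=e_1$ and put $\omega=e_1\hk\sigma=e^{23}+e^{45}+e^{67}$ and
$\Upsilon=(e^2+\mathrm ie^3)\w(e^4+\mathrm ie^5)\w(e^6+\mathrm ie^7)$. Then
$\sigma=e^1\w\omega+\operatorname{Re}\Upsilon$ and
$e_1\hk\psi=-\operatorname{Im}\Upsilon$. The tensor $\omega$ annihilates $e^1$
and $\omega$, and it multiplies each factor of~$\Upsilon$ by~$\mathrm i$.
Hence $\omega\cdot\sigma=3\,e_1\hk\psi$. The third claim follows
by~\eqref{eq: star}.

(b) Each index occurs in three monomials of $\sigma$, and each pair of indices
occurs in one. So $|h\cdot\sigma|^2=2|h|^2+(\tr h)^2$ for diagonal~$h$. By
Schur's lemma, an invariant quadratic form on $\bbR g\oplus S^2_0$ is
determined by its values on diagonal tensors, so this holds for all~$h$. Now
polarize. The image of $S^2_0$ is irreducible of dimension~$27$, so it
is~$\L^3_{27}$.

(c) By linearity and transitivity, take $h=e^1\otimes e^1$. The claim is then
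the evident identity $\omega\w\omega=2\st(e^1\w\omega)$.
\end{proof}

In particular, $h\cdot\sigma$ is orthogonal to $\L^3_7$, and
$\la h\cdot\sigma,\sigma\ra=3\tr h$. Also $\js(\sigma)=6g$, and
$\js(s\cdot\sigma)=4s$ for $s\in S^2_0$, so that $|\js(\gamma)|^2=8|\gamma|^2$
for $\gamma\in\L^3_{27}$.

\begin{lemma}[Quadratic identities]\label{lem: quadratic}
Let $h$ be symmetric, $\alpha\in V$, $\beta\in\L^2_{14}$, and
$\gamma\in\L^3_{27}$. Put $f=\tr h$, $\chi=h\cdot\sigma$, and
$\omega=\alpha\hk\sigma$. Then
\begin{align}
\la h\cdot\omega,\beta\ra&=\la\chi,\alpha\w\beta\ra,\label{eq: q12}\\
2\la h\cdot\omega,\omega\ra&=3f|\alpha|^2-\la\chi,\alpha\w\omega\ra,\label{eq: q11}\\
2\la h\cdot\beta,\beta\ra&=f|\beta|^2+\la\chi,\st(\beta\w\beta)\ra,\label{eq: q22}\\
\la h\cdot\gamma,\st(\alpha\w\sigma)\ra&=\la\chi,\st(\alpha\w\gamma)\ra,\label{eq: q13}\\
16\la h\cdot\gamma,\gamma\ra&=\la\chi,\Qs(\gamma,\gamma)\ra.\label{eq: q33}
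\end{align}
\end{lemma}

\begin{proof}
One has $\alpha\hk\chi=h\cdot\omega+(h\alpha)\hk\sigma$. Pairing this
with~$\beta$ gives~\eqref{eq: q12}. Pairing it with $\omega$ gives
$\la\chi,\alpha\w\omega\ra=\la h\cdot\omega,\omega\ra+3h(\alpha,\alpha)$.
Taking $\alpha=e_1$ shows that
$\la h\cdot\omega,\omega\ra=f|\alpha|^2-h(\alpha,\alpha)$, and
\eqref{eq: q11} follows.

For \eqref{eq: q22}, apply the derivation $h$ to
$\beta\w\beta\w\sigma=-|\beta|^2\vol$ and use $\beta\w\sigma=-\st\beta$.
For~\eqref{eq: q13}, apply it to $\sigma\w\gamma=0$ and wedge with~$\alpha$.

For \eqref{eq: q33}, write $\gamma=s\cdot\sigma$ with $s\in S^2_0$. Put
$\mu=\st\gamma$, $\mu_i=e_i\hk\mu$, $\mu_{ij}=e_j\hk\mu_i$, and so on. The
$8$-form $\mu\w\mu$ is zero. Contracting it four times gives
\[
\eps{ijkl}\bigl(\mu_{ijkl}\,\mu-4\,\mu_{ijk}\w\mu_l+3\,\mu_{ij}\w\mu_{kl}\bigr)=0 .
\]
The first term vanishes because $\la\psi,\mu\ra=0$. The second is
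$-24\,B\cdot\mu$, where $B_{ml}=\la e_l\hk\psi,e_m\hk\mu\ra$. The third is
$3\st\Qs(\gamma,\gamma)$. Now $\la A,B\ra=\la A\cdot\psi,\mu\ra$ for every
$2$-tensor~$A$. By Lemma~\ref{lem: linear} and~\eqref{eq: star}, this is $0$
for skew~$A$ and $-2\la A,s\ra$ for symmetric~$A$. Thus $B=-2s$, and
\[
\Qs(\gamma,\gamma)=-16\,\st(s\cdot\st\gamma)=16\,s\cdot\gamma .
\]
Finally, $[s,h]$ is skew, so $[s,h]\cdot\sigma$ is orthogonal to $\gamma$.
Hence
\[
\la\chi,s\cdot\gamma\ra=\la s\cdot(h\cdot\sigma),\gamma\ra
=\la h\cdot(s\cdot\sigma),\gamma\ra=\la h\cdot\gamma,\gamma\ra.\qedhere
\]
\end{proof}

\section{\Gtwo-structures}\label{sec: structures}

From now on, $\sigma$ is a \Gtwo-structure on a $7$-manifold~$M$, that is, a
smooth $3$-form that has the expression of~\S\ref{ssec: group} in suitable
local coframes. It determines a metric~$g$ and an orientation, and all
of~\S\ref{sec: algebra} applies in each tangent space. Let $\nabla$ be the
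Levi-Civita connection, and let $\delta=(-1)^p\st\d\st$ on $p$-forms.

The next statement is well known~\cite{FG,Br06,Ka,WW}. Its proof is included
for completeness.

\begin{proposition}[The torsion forms]\label{prop: torsion}
There are unique forms $\tau_0\in\Omega^0$, $\tau_1\in\Omega^1$,
$\tau_2\in\Omega^2_{14}$, and $\tau_3\in\Omega^3_{27}$ such that
\begin{equation}\label{eq: torsion}
\d\sigma=\tau_0\,\psi+3\,\tau_1\w\sigma+\st\tau_3,\qquad
\d\psi=4\,\tau_1\w\psi+\tau_2\w\sigma .
\end{equation}
Moreover,
\begin{equation}\label{eq: energy}
|\nabla\sigma|^2=\tfrac74\tau_0^2+24|\tau_1|^2+2|\tau_2|^2+2|\tau_3|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\sigma$ has constant coefficients in an orthonormal frame,
$\nabla_i\sigma$ is the result of a skew tensor acting on~$\sigma$. By
Lemma~\ref{lem: linear}(a), $\nabla_i\sigma=T_{ij}\,e_j\hk\psi$ for some
$2$-tensor~$T$. Applying $\st$ gives $\nabla_i\psi=-T_{ij}\,e^j\w\sigma$.
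Therefore
\[
\d\sigma=T\cdot\psi,\qquad \d\psi=-T_{ij}\,e^{ij}\w\sigma,\qquad
|\nabla\sigma|^2=4|T|^2 .
\]
Decompose $T$ orthogonally as
$T=\frac14\tau_0\,g-s-\tau_1\hk\sigma-\frac12\tau_2$, with $s\in S^2_0$ and
$\tau_2\in\L^2_{14}$, and put $\tau_3=s\cdot\sigma$. By
Lemma~\ref{lem: linear} and~\eqref{eq: star}, the three equations above become
\eqref{eq: torsion} and~\eqref{eq: energy}. Uniqueness follows from the type
decomposition.
\end{proof}

Set $\omega=\tau_1\hk\sigma=\st(\tau_1\w\psi)$. Then \eqref{eq: torsion} can
be written as
\begin{equation}\label{eq: dual torsion}
\st\d\sigma=\tau_0\,\sigma+3\,\st(\tau_1\w\sigma)+\tau_3,\qquad
\st\d\psi=4\,\omega-\tau_2 .
\end{equation}

\section{Curvature Calculations}\label{sec: curvature}

\begin{theorem}[Bryant's formulae]\label{thm: main}
For every \Gtwo-structure,
\begin{equation}\label{eq: Scal}
\Scal=12\,\delta\tau_1+\tfrac{21}8\tau_0^2+30|\tau_1|^2
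-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2
\end{equation}
and
\begin{equation}\label{eq: Ric}
\begin{aligned}
\Ric={}&-\bigl(\tfrac32\delta\tau_1-\tfrac38\tau_0^2+15|\tau_1|^2
 -\tfrac14|\tau_2|^2+\tfrac12|\tau_3|^2\bigr)\,g\\
&+\js\Bigl(-\tfrac54\d\omega-\tfrac14\d\tau_2+\tfrac14\st\d\tau_3
 +\tfrac52\tau_1\w\omega-\tfrac18\tau_0\tau_3+\tfrac14\tau_1\w\tau_2\\
&\qquad\quad+\tfrac34\st(\tau_1\w\tau_3)+\tfrac18\st(\tau_2\w\tau_2)
 +\tfrac1{64}\Qs(\tau_3,\tau_3)\Bigr).
\end{aligned}
\end{equation}
\end{theorem}

The proof occupies the next three subsections. The manifold need not be
compact.

\subsection{The scalar curvature}\label{ssec: scalar}
Use the convention in which the Ricci tensor is $R_{ij}=R_{kikj}$. For any
form~$\mu$, the Weitzenb\"ock formula~\cite[\S1.I]{Be} for
$\Delta=\d\delta+\delta\d$ gives
\begin{equation}\label{eq: Weitz}
\la\Delta\mu,\mu\ra=\la\nabla^*\nabla\mu,\mu\ra+R_{ij}\la\mu_i,\mu_j\ra
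-\tfrac12R_{ijkl}\la\mu_{ij},\mu_{kl}\ra,
\end{equation}
where $\mu_i=e_i\hk\mu$ and $\mu_{ij}=e_j\hk\mu_i$.

Take $\mu=\sigma$. The first term on the right is $|\nabla\sigma|^2$, because
$|\sigma|$ is constant. The second is $3\Scal$. The third is $-\Scal$,
by~\eqref{eq: contraction} and the Bianchi identity $R_{ijkl}\eps{ijkl}=0$.
Thus
\begin{equation}\label{eq: Bochner}
2\Scal=\la\Delta\sigma,\sigma\ra-|\nabla\sigma|^2 .
\end{equation}
On the other hand,
\begin{align*}
\la\Delta\sigma,\sigma\ra\,\vol
&=\sigma\w\d(\st\d\sigma)-\psi\w\d(\st\d\psi)\\
&=\bigl(|\d\sigma|^2+|\d\psi|^2\bigr)\vol
 -\d\bigl(\sigma\w\st\d\sigma+\psi\w\st\d\psi\bigr).
\end{align*}
By \eqref{eq: basic} and~\eqref{eq: dual torsion}, both
$\sigma\w\st\d\sigma$ and $\psi\w\st\d\psi$ equal $12\st\tau_1$, and so
\[
\la\Delta\sigma,\sigma\ra
=7\tau_0^2+84|\tau_1|^2+|\tau_2|^2+|\tau_3|^2+24\,\delta\tau_1 .
\]
Substituting this and \eqref{eq: energy} into~\eqref{eq: Bochner}
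proves~\eqref{eq: Scal}.

\subsection{The first variation}\label{ssec: variation}
Write \eqref{eq: Scal} as $\Scal=12\,\delta\tau_1+L$, so that $L$ is a
quadratic form in the torsion. Its derivatives with respect to $\d\sigma$ and
$\d\psi$ will turn out to be the forms
\[
P_3=\tfrac34\tau_0\,\sigma-\tau_3,\qquad P_2=5\,\omega+\tau_2 .
\]

\begin{proposition}[The Ricci tensor as a gradient]\label{prop: gradient}
Let $h$ be a symmetric $2$-tensor, and put $f=\tr h$ and $\chi=h\cdot\sigma$.
Then
\begin{equation}\label{eq: gradient}
\begin{aligned}
-2\la\Ric,h\ra={}&3f\,\delta\tau_1+\la\chi,\st\d P_3+\d P_2\ra\\
&+\la\st\d\sigma,\,h\cdot P_3-fP_3\ra+\la\st\d\psi,\,h\cdot P_2\ra .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Both sides are pointwise linear in~$h$. It therefore suffices to show that
they have the same integral whenever $h$ has compact support. Write $\equiv$
for equality of integrals, and identify $7$-forms with functions by means of
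the fixed form~$\vol$.

Let $U_t$ be the pullback of forms by the automorphism $\mathrm e^{th}$
of~$TM$. Its derivative at $t=0$ is the action of~$h$. The form
$\sigma_t=U_t\sigma$ is a \Gtwo-structure, and $U_t$ carries the $4$-form,
volume form, inner products, Hodge star, and type decomposition of~$\sigma$ to
those of~$\sigma_t$. With a dot denoting the derivative at $t=0$, one has
$\dot g=2h$ and $(\vol)^{\textstyle\cdot}=f\,\vol$. Hilbert's formula for the
variation of the total scalar curvature~\cite[1.174, 4.17]{Be} states that
\begin{equation}\label{eq: Hilbert}
(\Scal\,\vol)^{\textstyle\cdot}\equiv f\Scal-2\la\Ric,h\ra .
\end{equation}

Formula~\eqref{eq: Scal} holds for every~$\sigma_t$. The term
$\delta\tau_1\,\vol=-\d\st\tau_1$ varies by the exterior derivative of a
compactly supported form. So the left side of~\eqref{eq: Hilbert} has the same
integral as $\dot L+fL$, and
\begin{equation}\label{eq: Ric and Ldot}
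-2\la\Ric,h\ra\equiv\dot L-12f\,\delta\tau_1 .
\end{equation}

To find $\dot L$, let $\tau_p(t)$ be the result of applying $U_t^{-1}$ to the
torsion forms of~$\sigma_t$. These forms have fixed types with respect
to~$\sigma$, and $L(\sigma_t)$ is computed from them with the fixed
metric~$g$. They satisfy~\eqref{eq: torsion} with $\sigma$, $\psi$, and $\st$
unchanged and with $\d$ replaced by $U_t^{-1}\d\,U_t$. Differentiating gives
\begin{align*}
X&:=\d(h\cdot\sigma)-h\cdot\d\sigma
 =\dot\tau_0\,\psi+3\,\dot\tau_1\w\sigma+\st\dot\tau_3,\\
Y&:=\d(h\cdot\psi)-h\cdot\d\psi
 =\st\bigl(4\,\dot\tau_1\hk\sigma-\dot\tau_2\bigr).
\end{align*}
Since different types are orthogonal,
\[
\dot L=\tfrac{21}4\tau_0\dot\tau_0-\la\tau_3,\dot\tau_3\ra
+60\la\tau_1,\dot\tau_1\ra-\la\tau_2,\dot\tau_2\ra=X\w P_3+Y\w P_2 .
\]
By~\eqref{eq: star},
\[
X=\d\chi+\st\bigl(h\cdot\st\d\sigma-f\,\st\d\sigma\bigr),\qquad
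Y=\d f\w\psi-\d\st\chi+\st\bigl(h\cdot\st\d\psi\bigr).
\]
Now $\psi\w P_2=15\st\tau_1$, so integration by parts gives
\[
\d\chi\w P_3\equiv\la\chi,\st\d P_3\ra,\quad
-\d\st\chi\w P_2\equiv\la\chi,\d P_2\ra,\quad
\d f\w\psi\w P_2\equiv15f\,\delta\tau_1 .
\]
Substituting into \eqref{eq: Ric and Ldot}, and using that $h$ acts
self-adjointly, gives~\eqref{eq: gradient}.
\end{proof}

\subsection{The Ricci tensor}\label{ssec: Ricci}
It remains to expand the three inner products in~\eqref{eq: gradient}
using~\eqref{eq: dual torsion}. Recall that $\chi$ is orthogonal to $\L^3_7$,
which contains $\st(\d\tau_0\w\sigma)$ and $\st(\tau_1\w\sigma)$, and that
$\la\chi,\sigma\ra=3f$. The first inner product is therefore
\[
\la\chi,\st\d P_3+\d P_2\ra=\tfrac94f\tau_0^2
+\bigl\la\chi,\ \tfrac34\tau_0\tau_3-\st\d\tau_3+5\,\d\omega+\d\tau_2\bigr\ra .
\]
For the second, use $h\cdot P_3=\frac34\tau_0\chi-h\cdot\tau_3$ and
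$\la\st\d\sigma,P_3\ra=\frac{21}4\tau_0^2-|\tau_3|^2$, followed by
\eqref{eq: q13} and~\eqref{eq: q33}:
\begin{align*}
\la\st\d\sigma,\,h\cdot P_3-fP_3\ra
={}&f\bigl(|\tau_3|^2-3\tau_0^2\bigr)\\
&-\bigl\la\chi,\ \tfrac14\tau_0\tau_3+3\,\st(\tau_1\w\tau_3)
 +\tfrac1{16}\Qs(\tau_3,\tau_3)\bigr\ra .
\end{align*}
For the third, use \eqref{eq: q12}--\eqref{eq: q22}:
\begin{align*}
\la\st\d\psi,\,h\cdot P_2\ra
={}&20\la h\cdot\omega,\omega\ra-\la h\cdot\omega,\tau_2\ra
 -\la h\cdot\tau_2,\tau_2\ra\\
={}&f\bigl(30|\tau_1|^2-\tfrac12|\tau_2|^2\bigr)
 -\bigl\la\chi,\ 10\,\tau_1\w\omega+\tau_1\w\tau_2
 +\tfrac12\st(\tau_2\w\tau_2)\bigr\ra .
\end{align*}
Add these three expressions to $3f\,\delta\tau_1$ and divide by~$-2$. Since
$f=\la g,h\ra$ and $\la\chi,\gamma\ra=\frac12\la\js(\gamma),h\ra$ for every
$3$-form~$\gamma$, the result is the inner product of \eqref{eq: Ric} with the
arbitrary symmetric tensor~$h$. This proves Theorem~\ref{thm: main}.\qed

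\begin{remark}[The indicial formula]
Bryant also records the intermediate formula $R_{ij}=6\,\eps{pqi}T_{pqj}$
\cite[(4.27)]{Br06}. Here $T_{pkl}=\frac1{12}\eps{pab}R_{abkl}$ is the
$\L^2_7$-part of the curvature, which in his setting is a covariant
differential of the torsion. That formula is not needed above, and it follows
at once from~\eqref{eq: contraction} and the first Bianchi identity:
\[
6\,\eps{pqi}T_{pqj}
=\tfrac12\bigl(\delta_{qa}\delta_{ib}-\delta_{qb}\delta_{ia}+\eps{qiab}\bigr)R_{abqj}
=R_{ij}.
\]
\end{remark}

\subsection{Closed \Gtwo-structures}\label{ssec: closed}
Suppose now that $\d\sigma=0$. Then $\tau_0$, $\tau_1$, and $\tau_3$ vanish.
Write $\tau$ for $\tau_2$, so that $\d\psi=\tau\w\sigma$.
Theorem~\ref{thm: main} immediately gives the following.

\begin{corollary}\label{cor: closed}
A closed \Gtwo-structure satisfies
\begin{equation}\label{eq: closed}
\Scal=-\tfrac12|\tau|^2,\qquad
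\Ric=\tfrac14|\tau|^2g-\tfrac14\,\js\bigl(\d\tau-\tfrac12\st(\tau\w\tau)\bigr).
\end{equation}
In particular, $\Scal\le0$, and the conditions $\Scal=0$, $\Ric=0$, and
$\d\psi=0$ on~$M$ are equivalent.
\end{corollary}

The last result is Bryant's pinching theorem~\cite[Corollary~3]{Br06}, which
extends the theorem of Cleyton and Ivanov~\cite{CI07} on compact Einstein
examples. The idea of integrating $\d(\tau^3)$ is Bryant's. Here a completed
square replaces his use of the Cauchy--Schwarz inequality, so that the case of
equality needs no separate argument. Let $\Ric^0$ be the traceless Ricci
tensor, and set
\[
\xi=\st(\tau\w\tau)+\tfrac17|\tau|^2\sigma,\qquad
E=\d\tau-\tfrac16\bigl(|\tau|^2\sigma+\st(\tau\w\tau)\bigr).
\]

\begin{corollary}\label{cor: pinching}
A closed \Gtwo-structure satisfies
\begin{equation}\label{eq: square}
|\Ric^0|^2-\tfrac4{21}\Scal^2=\tfrac12|E|^2-\tfrac19\st\d(\tau^3).
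\end{equation}
If $M$ is compact, then
$\int_M|\Ric^0|^2\,\vol\ge\frac4{21}\int_M\Scal^2\,\vol$, with equality if and
only if $E=0$, or equivalently $\Ric^0=\frac1{12}\js(\xi)$.

In particular, suppose that $M$ is compact and that
$|\Ric^0|^2\le\frac4{21}C\Scal^2$ for a constant $C\le1$. If $C<1$, as one may
assume when $g$ is Einstein, then $\d\psi=0$. If $C=1$, then $E=0$ and
$|\Ric^0|^2=\frac4{21}\Scal^2$ everywhere.
\end{corollary}

\begin{proof}
At any point, $\tau$ can be conjugated into a Cartan subalgebra
of~$\mathfrak g_2$. So assume that
$\tau=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67}$ with
$\lambda_1+\lambda_2+\lambda_3=0$. Then
\[
\st(\tau\w\tau)=2\bigl(\lambda_2\lambda_3\,e^{123}+\lambda_1\lambda_3\,e^{145}
+\lambda_1\lambda_2\,e^{167}\bigr).
\]
This form has square norm $|\tau|^4$, its wedge product with $\sigma$ is zero,
and its inner product with $\sigma$ is $-|\tau|^2$. Hence $\xi\in\L^3_{27}$
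and $|\xi|^2=\frac67|\tau|^4$.

Differentiating $\d\psi=\tau\w\sigma$ and $\tau\w\psi=0$ gives
$\d\tau\w\sigma=0$ and $\la\d\tau,\sigma\ra=|\tau|^2$. Since
$\d\tau=\frac17|\tau|^2\sigma+\frac16\xi+E$, it follows that $E\in\L^3_{27}$.
By~\eqref{eq: closed}, $\Ric^0=-\frac14\js(E-\frac13\xi)$. Therefore
\[
|\Ric^0|^2=\tfrac12\bigl|E-\tfrac13\xi\bigr|^2
=\tfrac12|E|^2-\tfrac13\la\xi,E\ra+\tfrac1{21}|\tau|^4 .
\]
On the other hand,
\[
\tfrac13\st\d(\tau^3)=\la\st(\tau\w\tau),\d\tau\ra
=-\tfrac17|\tau|^4+\tfrac16|\xi|^2+\la\xi,E\ra=\la\xi,E\ra .
\]
As $|\tau|^4=4\Scal^2$, this proves~\eqref{eq: square}. The remaining claims
follow from Stokes' theorem, Corollary~\ref{cor: closed}, and the injectivity
of $\js$ on~$\L^3_{27}$.
\end{proof}

\end{document}
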